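\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Convergence of penalized time-inhomogeneous Markov processes under averaged survival conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contraction criterion of Champagnat and Villemonais for penalized Markov processes compares the expected penalization under a coupling measure with its supremum over the state space. We prove that this supremum can be replaced by an $L^q$ norm along the penalized flow if and only if $q\geq 1$, and we find the optimal condition and speed of convergence for each $q$. We also prove that it is enough to couple typical pairs of points. In this form the criterion becomes necessary and sufficient for general time-inhomogeneous processes. We apply the results to absorbed diffusions and to a critical house-of-cards model.
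\end{abstract}

\section{Introduction}

In~\cite{CV18}, Champagnat and Villemonais proved that the Feynman--Kac semi-group of a penalized time-inhomogeneous Markov process forgets its initial condition at speed $\prod_s(1-d_s)$. The coefficient $d_s$ involves two worst cases in space. The laws issued from \emph{every} pair of points must overlap, and the overlap must survive about as well as the \emph{best} point of the state space. In the time-homogeneous case, these requirements characterize uniform exponential convergence~\cite{CV16}. They fail as soon as some states, however rarely visited, are too far apart or too favorable.

The same comparison with the best point is used for general positive semi-groups by Bansaye, Cloez and Gabriel~\cite{BCG}, and for moving boundaries by O\c{c}afrain~\cite{Oca}. The Harris-type theorems of~\cite{BCGM,CV23,DHJ,FRS} localize it by means of a Lyapunov function with a geometric drift, and they give exponential convergence. Slower regimes are known in the time-homogeneous case, through $R$-positivity~\cite{SVJ} or through explicit eigenfunctions~\cite{CG}. Eberle and Marinelli~\cite{EM} bound Feynman--Kac propagators in $L^q$ along the flow, using functional inequalities. For weak ergodicity, necessary and sufficient conditions are classical for stochastic matrices~\cite{Haj} and are known for finite nonnegative matrices~\cite{CN}.

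The purpose of this paper is to remove both worst cases from the criterion of~\cite{CV18}, with no Lyapunov function, eigenfunction or functional inequality in their place. We compare the survival of the overlap with an $L^q$ average under the penalized law itself. The case $q=\infty$ contains the main theorem of~\cite{CV18}. Finite $q>1$ gives polynomial speeds, the plain average $q=1$ gives summable distances, and $q<1$ is not sufficient. When the overlap is only required for typical pairs, the criterion is equivalent to its conclusions.

Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}) and the statement of its optimality (Theorem~\ref{thm:opt}). The necessary and sufficient criterion (Theorem~\ref{thm:iff}) is in Section~\ref{sec:iff}. Sections~\ref{sec:diff} and~\ref{sec:hoc} treat two examples for which $d_s=0$ for all $s$. The results of Sections~\ref{sec:main} and~\ref{sec:iff} are proved in Sections~\ref{sec:pf-main}--\ref{sec:pf-opt}.

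\section{Main result}
\label{sec:main}

We work in the setting of~\cite{CV18}. The time set is $I=[0,+\infty)$ or $I=\N$, and $X$ is a time-inhomogeneous Markov process on a measurable space $(E,\mathcal E)$, adapted to $(\mathcal F_{s,t})_{s\leq t}$. The penalization is a family of nonnegative $\mathcal F_{s,t}$-measurable variables $Z_{s,t}$ with $Z_{s,s}=1$ and $Z_{r,s}Z_{s,t}=Z_{r,t}$. The process may leave $E$, provided that the penalization then vanishes. We set
\[
Q_{s,t}f(x)=\E_{s,x}(f(X_t)Z_{s,t}),\qquad h_{s,t}=Q_{s,t}1,
\]
and we assume that each $h_{s,t}$ is positive and bounded. Then $Q_{r,s}Q_{s,t}=Q_{r,t}$. When $I=\N$, any kernels $Q_k=Q_{k-1,k}$ with $Q_k1$ positive and bounded can be obtained in this way. The normalized semi-group and the associated Markov kernels (see~\cite{DG,CV18}) are
\[
\Phi_{s,t}(\mu)=\frac{\mu Q_{s,t}}{\mu(h_{s,t})},\qquad
K^T_{s,t}f=\frac{Q_{s,t}(fh_{t,T})}{h_{s,T}},\qquad s\leq t\leq T.
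\]
We write $f\rho$ for the measure with density $f$ with respect to $\rho$, $\rho\wedge\rho'$ for the minimum of two measures, and $\|\rho\|_{TV}=|\rho|(1)$. Let
\[
\nu_{r,s,x,y}=\Phi_{r,s}(\delta_x)\wedge\Phi_{r,s}(\delta_y),\qquad
a_{s,T}=\inf_{x,y\in E}\nu_{s-1,s,x,y}(h_{s,T}).
\]
The coefficient of~\cite{CV18} is $d_s=\inf_{T\geq s}a_{s,T}/\sup_E h_{s,T}$.

Fix two initial distributions $\mu_1,\mu_2$ at time $0$; other initial times are obtained by a shift. For $i=1,2$ and $t\leq T$, set
\[
\gamma^i_t=\mu_iQ_{0,t},\qquad z^i_t=\gamma^i_t(1),\qquad \pi^i_t=\Phi_{0,t}(\mu_i),\qquad \pi^i_{t,T}=\frac{h_{t,T}\,\gamma^i_t}{z^i_T}.
\]
Thus $\pi^i_{t,T}$ is the law of $X_t$ when the process is penalized up to time $T$. We study
\[
\Delta(t,T)=\tfrac12\|\pi^1_{t,T}-\pi^2_{t,T}\|_{TV},\qquad
\Delta_t=\Delta(t,t)=\tfrac12\|\Phi_{0,t}(\mu_1)-\Phi_{0,t}(\mu_2)\|_{TV}.
\]
Since $\pi^i_{t,T}=\pi^i_{s,T}K^T_{s,t}$, the distance $\Delta(t,T)$ is non-increasing in $t$. For $0<q\leq\infty$ and $s\geq1$, our coefficient is
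\begin{equation}
d^{(q)}_s=\inf_{T\geq s}\ \frac{a_{s,T}}{\max_{i=1,2}\|h_{s,T}\|_{L^q(\pi^i_s)}}.
\end{equation}
It is non-increasing in $q$, and $d_s\leq d_s^{(q)}\leq 1$. For $q\geq1$, we denote by $q'$ the conjugate exponent of $q$.

\begin{thm}
\label{thm:main}
\textup{(i)} Let $1<q\leq\infty$. For all $1\leq s\leq T$,
\begin{equation}
\label{eq:rec}
\Delta(s,T)\leq\Delta(s-1,T)-\big(d^{(q)}_s\,\Delta(s-1,T)\big)^{q'}.
\end{equation}
Consequently, for all $t\leq T$,
\begin{align}
\Delta(t,T)&\leq\prod_{k=0}^{\lfloor t\rfloor-1}\big(1-d^{(\infty)}_{t-k}\big),\label{eq:prod}\\
\Delta(t,T)&\leq\bigg(1+\frac1{q-1}\sum_{k=0}^{\lfloor t\rfloor-1}\big(d^{(q)}_{t-k}\big)^{q'}\bigg)^{-(q-1)}\qquad\text{if }1<q<\infty.\label{eq:poly}
\end{align}
\textup{(ii)} For any sequence $(t_j)_{j\geq0}$ in $I$ such that $t_j\geq t_{j-1}+1$,
\begin{equation}
\label{eq:sums}
\sum_{j\geq1}d^{(1)}_{t_j}\,\Delta(t_{j-1},t_j)^2\leq2
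\qquad\text{and}\qquad
\sum_{j\geq1}\big(d^{(1)}_{t_j}\big)^2\,\Delta(t_{j-1},t_j)\leq1.
\end{equation}
In particular, if $\liminf_{s\to\infty}d^{(1)}_s>0$, then
\begin{equation}
\label{eq:endpoint}
\sum_{k\in\N}\Delta_k<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\ \sup_{T\geq t}\Delta(t,T)=0.
\end{equation}
\end{thm}

Inequality~\eqref{eq:prod} contains~\cite[Thm.\,2.1]{CV18}. For $T=t$ it gives the bound on $\Phi$, and for Dirac initial distributions it bounds the Dobrushin contraction coefficient of $K^T_{0,t}$. If $\inf_sd^{(q)}_s>0$ for a finite $q>1$, the speed in~\eqref{eq:poly} is $t^{1-q}$.

The next result shows that the range of $q$, the conditions on the coefficients and all the exponents are optimal. A \emph{model} means a discrete-time penalized process together with two initial distributions.

\begin{thm}
\label{thm:opt}
Let $0<q\leq\infty$ and let $(\alpha_k)_{k\geq1}$ be a sequence in $(0,1/4]$. Call a model admissible if $d^{(q)}_k\geq\alpha_k$ for all $k\geq 1$.
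\begin{enumerate}
\item[\textup{(i)}] If $1<q\leq\infty$, then $\Delta_n\to0$ in all admissible models if and only if $\sum_k\alpha_k^{q'}=\infty$. If $q=1$, this holds if and only if $\liminf_k\alpha_k>0$. If $q<1$, it never holds.
\item[\textup{(ii)}] If $1<q<\infty$, then for each $n\geq 1$ there is an admissible model with
\[
\Delta_n\geq c_q\Big(1+\sum_{k\leq n}\alpha_k^{q'}\Big)^{-(q-1)},
\]
where $c_q>0$ depends only on $q$.
\item[\textup{(iii)}] For any summable positive sequence $(w_k)$, there are a constant $c>0$ and a model such that $d^{(1)}_k\geq1/4$ and $\Delta_k\geq cw_k$ for all $k\geq1$.
\item[\textup{(iv)}] Let $a,b>0$. The sum $\sum_k(d^{(1)}_k)^a\Delta_k^b$ is bounded over all models if and only if $a\geq1$, $b\geq1$ and $a+b\geq3$. Moreover, the exponent $2$ in the bound $\sum_{k\geq1}\Delta_k\leq(\inf_kd^{(1)}_k)^{-2}$ cannot be lowered, even at the cost of a constant factor.
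\end{enumerate}
\end{thm}

\section{Convergence of the expected penalization and a necessary and sufficient criterion}
\label{sec:iff}

We now remove the infimum over pairs of points. To ensure measurability, we assume in this section that $\mathcal E$ is countably generated. For $r\leq s\leq T$, let
\[
d^T_{r,s}(x,y)=\frac{\nu_{r,s,x,y}(h_{s,T})}{\max_{i=1,2}\pi^i_s(h_{s,T})}.
\]
The following condition asks that this quantity be bounded from below in probability.

\medskip\noindent\textbf{Condition (T).} For every $\varepsilon>0$, there exist $c>0$ and times $r(s)\leq s$, with $r(s)\to\infty$ as $s\to\infty$, such that for all large $s$ and all $T\geq s$,
\begin{equation}
\label{eq:T}
\pi^1_{r(s),s}\otimes\pi^2_{r(s),s}\big(d^T_{r(s),s}<c\big)\leq\varepsilon.
\end{equation}

If $\liminf_s d^{(1)}_s>0$, then (T) holds with $r(s)=s-1$. To measure the forgetting of the position at an arbitrary time $u$, we set for $u\leq t\leq T$
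\[
\beta_u(t,T)=\iint\tfrac12\big\|\delta_xK^T_{u,t}-\delta_yK^T_{u,t}\big\|_{TV}\,\pi^1_{u,T}(dx)\,\pi^2_{u,T}(dy).
\]
By convexity, $\Delta(t,T)\leq\beta_u(t,T)$.

\begin{thm}
\label{thm:iff}
Condition \textup{(T)} holds if and only if the three following properties hold.
\begin{enumerate}
\item[\textup{(a)}] For all $u\in I$, $\sup_{T\geq t}\beta_u(t,T)\to0$ as $t\to\infty$.
\item[\textup{(b)}] The ratio $\E_{0,\mu_1}(Z_{0,T})/\E_{0,\mu_2}(Z_{0,T})$ has a limit in $(0,\infty)$ as $T\to\infty$.
\item[\textup{(c)}] For all $u\in I$ and $i=1,2$, $\pi^i_{u,T}$ converges in total variation as $T\to\infty$.
\end{enumerate}
In this case, any $c<1$ can be used in \textup{(T)}.
\end{thm}

Properties (a), (b) and (c) are the non-uniform forms of the three conclusions of~\cite{CV18}: contraction (Thm.\,2.1), convergence of the expected penalization (Prop.\,3.1), and existence of the process penalized up to infinite time (Thm.\,3.3). The last one can be made explicit.

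\begin{cor}
\label{cor:Q}
Under \textup{(T)}, $h_{t,T}/z^1_T$ converges in $L^1(\pi^1_t+\pi^2_t)$ to a function $\eta_t$ as $T\to\infty$. We have $\mu_i(\eta_0)>0$, and $Q_{s,t}\eta_t=\eta_s$ holds $(\pi^1_s+\pi^2_s)$-almost everywhere. On $\mathcal F_{0,t}$, the measure $(Z_{0,T}/z^i_T)\P_{0,\mu_i}$ converges in total variation to
\[
\Q_i=\frac{Z_{0,t}\,\eta_t(X_t)}{\mu_i(\eta_0)}\,\P_{0,\mu_i},
\]
and $\|\Q_1(X_t\in\cdot)-\Q_2(X_t\in\cdot)\|_{TV}\to0$ as $t\to\infty$.
\end{cor}

For bounded penalizations, the summability in~\eqref{eq:endpoint} also has a converse.

\begin{prop}
\label{prop:sum}
Let $I=\N$ and $\pi_k=\Phi_{0,k}(\mu)$ for some $\mu$. Assume that there are constants $c,L>0$ and probability measures $\nu_k$ such that $\Phi_{k-1,k}(\delta_x)\geq c\nu_k$ and $\sup h_{k-1,k}\leq L\inf h_{k-1,k}$ for all $k\geq1$ and $x\in E$. Then
\[
\inf_{1\leq k\leq T}\frac{\nu_k(h_{k,T})}{\pi_k(h_{k,T})}>0
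\quad\Longleftrightarrow\quad
\sup_{k\geq1}\ \sum_{t\geq k}\|\Phi_{k,t}(\nu_k)-\pi_t\|_{TV}<\infty.
\]
\end{prop}

A time-inhomogeneous converse is asked for in~\cite[Section~2]{CV18}. That question is posed for uniform exponential bounds, which we do not consider here. Theorem~\ref{thm:iff} and Proposition~\ref{prop:sum} answer its analogues for convergence without a prescribed speed and for summable speeds.

\section{One-dimensional diffusions which do not come down from infinity}
\label{sec:diff}

The diffusions of~\cite[Section~4]{CV18} come down from infinity. We show on a simple example how (T) can be checked without this property. Let
\[
dX_t=\sigma(t,X_t)\,dB_t,
\]
where $\sigma$ is measurable on $\R_+\times\R$ and $1\leq\sigma^2\leq\Lambda$. This equation is well posed in law and defines a strong Markov process~\cite[Exercise~7.3.3]{SV}. Let $E=(0,\infty)$ and let $Z_{s,t}$ be the indicator that $X$ stays positive on $[s,t]$. Distant points have an arbitrarily small overlap, so $d_s=0$, whatever the unit of time.

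\begin{thm}
If $\mu_1$ and $\mu_2$ have finite means, then \textup{(T)} holds. Hence so do \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{thm}

\begin{proof}
The process is a Brownian motion run by a clock whose speed lies in $[1,\Lambda]$. Therefore, up to constant factors and for $T\geq s\geq1$,
\[
h_{s,T}(x)\asymp1\wedge\frac{x}{\sqrt{T-s}},\qquad z^i_s\asymp s^{-1/2},\qquad\pi^i_s(h_{s,T})=z^i_T/z^i_s\asymp\sqrt{s/T}.
\]
Take $s\geq2$, $r=s/2$, $\theta\in(0,1)$ and $J=[\theta\sqrt s,\sqrt s/\theta]$. We have $h_{r,s}\leq C\theta$ below $J$. The absorbed process is a martingale, so the $\gamma^i_r$-mass above $J$ is at most $C\theta/\sqrt s$. Hence $\pi^i_{r,s}(J^c)\leq C\theta$.

Run independent copies $X,Y$ from points $x\leq y$ of $J$ at time $r$. Let $A$ be the event that, during $[r,s]$, $X$ reaches $2\sqrt s/\theta$ and stays above $\theta\sqrt s/2$. It occurs if the underlying Brownian motion reaches the first level before time $s/2$ and stays above the second one until time $\Lambda s/2$. Let $A'$ be the event that $Y$ stays below $2\sqrt s/\theta$ during $[r,s]$. By scaling, the probabilities of $A$ and $A'$ are bounded from below by a positive constant depending only on $\theta$ and $\Lambda$.

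On $A\cap A'$ the two paths meet. As in~\cite[Section~4]{CV18}, we let $Y$ follow $X$ after their first meeting, which does not change its law. This gives $\nu_{r,s,x,y}([\theta\sqrt s/2,\infty))\geq c_\theta$. On that interval $h_{s,T}\geq c'_\theta\sqrt{s/T}$. So $d^T_{r,s}$ is bounded from below on $J\times J$, uniformly in $s$ and $T$. It remains to choose $\theta$ with $2C\theta\leq\varepsilon$.
\end{proof}

\section{A critical house-of-cards model with time-dependent mutations}
\label{sec:hoc}

In Kingman's model~\cite{Kin}, an individual with fitness $x\in E=(0,1)$ reproduces in proportion to $x$, and mutants draw a fresh fitness. With time-dependent mutations, this corresponds to
\[
Q_k(x,\cdot)=x\,(\delta_x+m_k),
\]
where the $m_k$ are finite measures. Let $\eta(x)=x/(1-x)$. We assume that $m_k(\eta)=1$ for all $k$. For constant $m_k$, this is the threshold of condensation.

\begin{thm}
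Let $1\leq q<\infty$. Assume that $m_k\leq m$ for all $k$, where $m((1+\eta)^{q+1})<\infty$, and that $\mu_i(\eta^q)<\infty$ for $i=1,2$. Then $\inf_kd^{(q)}_k>0$, whereas $d_k=0$ for all $k$. In particular,~\eqref{eq:endpoint} holds and $\sup_{T\geq t}\Delta(t,T)=O(t^{1-q})$.
\end{thm}

For the time-homogeneous model in continuous time, the speed $t^{1-q}$ with $q>1$ is due to Cloez and Gabriel~\cite{CG}.

\begin{proof}
We have $Q_k\eta=\eta$ and, for any finite measure $\rho$,
\begin{equation}
\label{eq:hoc}
\rho Q_{k,T}=x^{T-k}\rho+\sum_{j=k+1}^Tv_j\,x^{T-j}m_j,\qquad v_j=\int x\,\rho Q_{k,j-1}(dx)\leq\rho(\eta).
\end{equation}
So all the measures $\gamma^i_T$ and $m_kQ_{k,T}$ are dominated by $M=\mu_1+\mu_2+C(1+\eta)m$, which integrates $(1+\eta)^q$. Their integrals against $\eta$ are at least $c_0=\min(1,\mu_1(\eta),\mu_2(\eta))$. If $L$ is such that $M(\eta\one_{\eta>L})\leq c_0/2$, then their masses are at least $c=c_0/(2L)$.

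It follows that $a_{k,T}\geq m_k(h_{k,T})/(1+m(1))\geq c/(1+m(1))$ and that $\pi^i_k\leq M/c$. Since $h_{T-1,T}\leq(1+m(1))\eta$, we also have $h_{k,T}\leq C(1+\eta)$ for all $k\leq T$. Hence $\inf_kd^{(q)}_k>0$.

Finally, $a_{k,T}\leq\pi^1_k(h_{k,T})$ is bounded, while $h_{k,T}(x)\geq\sum_{j=1}^{T-k}x^jm_{k+j}(h_{k+j,T})$ gives $\sup h_{k,T}\geq c(T-k)$. Thus $d_k=0$.
\end{proof}

If $\mu_1$ is singular with respect to $\mu_2+m$, then~\eqref{eq:hoc} gives $\Delta_k\geq\int x^k\mu_1(dx)/M(1)$. When $\mu_1$ charges every neighborhood of $1$, the convergence is thus not exponential, and no geometric drift criterion can cover these initial distributions.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf-main}

We have $\pi^i_s(h_{s,T})=z^i_T/z^i_s$, and $\pi^i_s$ is a mixture of the measures $\Phi_{s-1,s}(\delta_x)$. Hence
\begin{equation}
\label{eq:a}
d^{(1)}_s\,z^i_T/z^i_s\leq a_{s,T}\leq z^i_T/z^i_s.
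\end{equation}
The proof rests on two lemmas. The first one is the usual coupling estimate, written without normalization.

\begin{lem}
\label{lem:cancel}
Let $\rho_i=\xi_iQ_{s-1,s}$, where $\xi_1,\xi_2$ are finite measures. Then
\[
(\rho_1\wedge\rho_2)(h_{s,T})\geq a_{s,T}\min(\rho_1(1),\rho_2(1)).
\]
\end{lem}

\begin{proof}
Choose a measurable partition $(A_1,A_2)$ of $E$ with $\rho_1\wedge\rho_2=\one_{A_1}\rho_1+\one_{A_2}\rho_2$, and let $e_i=\inf_x\Phi_{s-1,s}(\delta_x)(\one_{A_i}h_{s,T})$. Then $e_1+e_2\geq a_{s,T}$, and the left-hand side is at least $e_1\rho_1(1)+e_2\rho_2(1)$.
\end{proof}

The second lemma concerns two independent copies of the process. It is a form of the path-switching argument of Karlin and McGregor~\cite{KM}. Two-copy representations are also used for the stability of filters~\cite{DFMP,KV}. Write $\bar Q_{s,t}=Q_{s,t}\otimes Q_{s,t}$, $\bar h_{s,t}=h_{s,t}\otimes h_{s,t}$ and, for finite measures $\xi,\xi'$,
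\[
[\xi,\xi']=(\xi\otimes\xi'-\xi'\otimes\xi)^+\leq\xi\otimes\xi'.
\]
For probability measures, testing on sets $A\times E$ gives $\frac12\|\xi-\xi'\|_{TV}\leq[\xi,\xi'](1)\leq1$.

\begin{lem}
\label{lem:swap}
Let $t\leq r\leq s\leq T$, and let $F$ be measurable with $0\leq F(x,y)\leq\nu_{r,s,x,y}(h_{s,T})$. Then
\[
[\xi Q_{t,s},\xi'Q_{t,s}](\bar h_{s,T})\leq[\xi,\xi'](\bar h_{t,T})-[\xi,\xi']\bar Q_{t,r}(\bar h_{r,s}F^2).
\]
\end{lem}

\begin{proof}
Let $\omega=[\xi,\xi']$ and let $\omega^*$ be its image under $(x,y)\mapsto(y,x)$. Then $\xi\otimes\xi'-\xi'\otimes\xi=\omega-\omega^*$. Let $B$ be the positive set of a Hahn decomposition of $(\omega-\omega^*)\bar Q_{t,s}$, and let $\psi(x,y)=\one_B(x,y)-\one_B(y,x)$. The left-hand side equals
\[
\omega\bar Q_{t,s}(\psi\bar h_{s,T})=\omega(\bar h_{t,T})-\omega\bar Q_{t,r}\bar Q_{r,s}\big((1-\psi)\bar h_{s,T}\big).
\]
Now $\delta_{(x,y)}\bar Q_{r,s}\geq\bar h_{r,s}(x,y)\,\nu\otimes\nu$ with $\nu=\nu_{r,s,x,y}$, and $1-\psi\geq0$. Since $\psi$ is antisymmetric, $\nu\otimes\nu((1-\psi)\bar h_{s,T})=\nu(h_{s,T})^2\geq F(x,y)^2$.
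\end{proof}

\noindent\textit{Step 1: proof of \textup{(i)}.}\\
Let $\sigma=\gamma^1_{s-1}/z^1_T-\gamma^2_{s-1}/z^2_T$, $\rho_1=\sigma^+Q_{s-1,s}$ and $\rho_2=\sigma^-Q_{s-1,s}$. Write $h=h_{s,T}$, $a=a_{s,T}$ and $\Delta=\Delta(s-1,T)$. Then $\rho_1(h)=\rho_2(h)=\Delta$, and Lemma~\ref{lem:cancel} gives
\[
\Delta(s,T)=(\rho_1-\rho_2)^+(h)=\Delta-(\rho_1\wedge\rho_2)(h)\leq\Delta-\min_i a\rho_i(1).
\]
Since $\rho_i\leq\gamma^i_s/z^i_T$, we deduce from~\eqref{eq:a} that $a\rho_i\leq\pi^i_s$. By H\"older's inequality,
\[
d^{(q)}_s\|h\|_{L^q(\pi^i_s)}\,\Delta\leq a\rho_i(h)\leq(a\rho_i(1))^{1/q'}\|h\|_{L^q(\pi^i_s)}.
\]
This proves~\eqref{eq:rec}, and~\eqref{eq:prod} follows by iteration.

For $q<\infty$, we may assume that $\Delta(t,T)>0$. Let $\theta=q-1$ and $y_s=\Delta(s,T)^{-1/\theta}\geq1$ for $s\leq t$. Since $q'=1+1/\theta$, inequality~\eqref{eq:rec} and convexity give
\[
y_s\geq y_{s-1}\big(1-(d^{(q)}_s)^{q'}/y_{s-1}\big)^{-1/\theta}\geq y_{s-1}+(d^{(q)}_s)^{q'}/\theta.
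\]
Summing over $s=t,t-1,\ldots$ yields~\eqref{eq:poly}.

\medskip\noindent\textit{Step 2: dissipation of the Hellinger distance.}\\
For $q=1$ the previous recursion gives nothing. Instead, we bound the decrease at horizon $T$ from below by the distance at the \emph{earlier} horizon $s$. Let
\[
H(t,T)=1-\int\sqrt{d\pi^1_{t,T}\,d\pi^2_{t,T}},\qquad\text{so that}\quad\tfrac12\Delta(t,T)^2\leq H(t,T)\leq1.
\]
Let $t+1\leq s\leq T$ and $c>0$. Set $\kappa_u=\gamma^1_u\wedge c\gamma^2_u$ and $\sigma=\gamma^1_t-c\gamma^2_t$. Then
\[
\kappa_s=\kappa_tQ_{t,s}+(\sigma^+Q_{t,s})\wedge(\sigma^-Q_{t,s}).
\]
The last two measures have masses $z^1_s-\kappa_t(h_{t,s})$ and $cz^2_s-\kappa_t(h_{t,s})$. By Lemma~\ref{lem:cancel},
\[
\kappa_s(h_{s,T})\geq\kappa_t(h_{t,T})+a_{s,T}\big(\min(z^1_s,cz^2_s)-\kappa_t(h_{t,s})\big).
\]
We integrate in $c$, using the standard identity $\sqrt{xy}=\frac14\int_0^\infty\min(x,cy)c^{-3/2}dc$. This gives
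\[
\sqrt{z^1_Tz^2_T}\,\big(H(t,T)-H(s,T)\big)\geq a_{s,T}\sqrt{z^1_sz^2_s}\,H(t,s).
\]
By~\eqref{eq:a}, we obtain
\begin{equation}
\label{eq:H}
H(t,T)-H(s,T)\geq d^{(1)}_sH(t,s).
\end{equation}

\noindent\textit{Step 3: dissipation for two copies.}\\
Let
\[
W(t,T)=[\pi^1_{t,T},\pi^2_{t,T}](1)=\frac{[\gamma^1_t,\gamma^2_t](\bar h_{t,T})}{z^1_Tz^2_T}\in[\Delta(t,T),1].
\]
Lemma~\ref{lem:swap}, with $r=s-1$ and $F=a_{s,T}$, gives for $t+1\leq s\leq T$
\begin{equation}
\label{eq:W}
W(t,T)-W(s,T)\geq a_{s,T}^2\,\frac{z^1_sz^2_s}{z^1_Tz^2_T}\,W(t,s)\geq(d^{(1)}_s)^2\,W(t,s).
\end{equation}

\noindent\textit{Step 4: proof of \textup{(ii)}.}\\
Apply~\eqref{eq:H} and~\eqref{eq:W} with $(t,s,T)=(t_{j-1},t_j,t_N)$ and sum over $j\leq N$. The left-hand sides telescope, and letting $N\to\infty$ proves~\eqref{eq:sums}.

Assume that $\liminf_sd^{(1)}_s>0$. The choice $t_j=j$ gives the summability of $\Delta_k\leq\Delta(k-1,k)$. If the limit in~\eqref{eq:endpoint} failed, there would be $\varepsilon>0$ and arbitrarily large $t\leq T$ with $\Delta(t,T)\geq\varepsilon$. By monotonicity in $t$, we could then choose inductively $t_j\geq t_{j-1}+1$ with $\Delta(t_{j-1},t_j)\geq\varepsilon$. This contradicts~\eqref{eq:sums}.\qed

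\section{Proof of Theorem~\ref{thm:iff}, Corollary~\ref{cor:Q} and Proposition~\ref{prop:sum}}

\subsection{Proof of Theorem~\ref{thm:iff}}

In Steps 1 to 3 we assume (T). Given $\varepsilon>0$, we take $c$ and $r=r(s)$ as in (T), and $s$ large enough for~\eqref{eq:T} to hold. We write $\ell_T=z^1_T/z^2_T$.

\medskip\noindent\textit{Step 1: proof of \textup{(a)}.}\\
Fix $u$. For $u\leq t\leq T$, let
\[
\omega_t=\iint[\delta_xQ_{u,t},\delta_yQ_{u,t}]\,\gamma^1_u(dx)\,\gamma^2_u(dy)\leq\gamma^1_t\otimes\gamma^2_t,\qquad
W_u(t,T)=\frac{\omega_t(\bar h_{t,T})}{z^1_Tz^2_T}.
\]
The number $W_u(t,T)$ is the mean of $[\delta_xK^T_{u,t},\delta_yK^T_{u,t}](1)$ under $\pi^1_{u,T}\otimes\pi^2_{u,T}$, so $\beta_u\leq W_u\leq1$. It is non-increasing in $t$, by Lemma~\ref{lem:swap} with $F=0$.

If $t\leq r$, the measure $\bar h_{r,s}\,(\omega_t\bar Q_{t,r})/(z^1_sz^2_s)$ has mass $W_u(t,s)$ and is dominated by $\pi^1_{r,s}\otimes\pi^2_{r,s}$. It therefore gives mass at least $W_u(t,s)-\varepsilon$ to $\{d^T_{r,s}\geq c\}$. Apply Lemma~\ref{lem:swap} with $F=c\max_i(z^i_T/z^i_s)\one_{\{d^T_{r,s}\geq c\}}$ and integrate in $(x,y)$. We obtain
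\begin{equation}
\label{eq:key}
W_u(t,T)-W_u(s,T)\geq c^2\big(W_u(t,s)-\varepsilon\big),\qquad u\leq t\leq r(s),\quad T\geq s.
\end{equation}
Suppose that $\limsup_t\sup_{T\geq t}W_u(t,T)>2\varepsilon$. Starting from $s_0=u$, we can choose large times $s_j$ such that $r(s_j)\geq s_{j-1}$ and $W_u(s_{j-1},s_j)\geq2\varepsilon$. Summing~\eqref{eq:key} with $T=s_N$ gives $Nc^2\varepsilon\leq1$ for all $N$, which is absurd. As $\varepsilon$ is arbitrary, (a) follows.

\medskip\noindent\textit{Step 2: proof of \textup{(b)}.}\\
On $\{d^T_{r,s}(x_1,x_2)\geq c\}$, we have for $i=1,2$
\[
h_{r,T}(x_i)/h_{r,s}(x_i)=\Phi_{r,s}(\delta_{x_i})(h_{s,T})\geq c\,z^i_T/z^i_s.
\]
By~\eqref{eq:T}, this inequality holds outside a set of $\pi^i_{r,s}$-measure at most $\varepsilon$. Hence, for any measure $0\leq\rho\leq\gamma^i_r$ and any $T\geq s$,
\begin{equation}
\label{eq:S}
\frac{\rho(h_{r,s})}{z^i_s}\leq\varepsilon+\frac1c\,\frac{\rho(h_{r,T})}{z^i_T}.
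\end{equation}
The choice $\rho=(\gamma^1_r-\ell_T\gamma^2_r)^+$ gives $1-\ell_T/\ell_s\leq\varepsilon+\Delta(r,T)/c$. Exchanging $\mu_1$ and $\mu_2$ gives the same bound for $1-\ell_s/\ell_T$. By (a), $\Delta(r(s),T)\to0$ as $s\to\infty$, uniformly in $T\geq s$. Since $\varepsilon$ is arbitrary, $\log\ell_T$ satisfies Cauchy's criterion.

\medskip\noindent\textit{Step 3: proof of \textup{(c)}.}\\
Let $u\leq r$, $A\in\mathcal E$, $f=\one_A-\pi^i_{u,T}(A)$ and $\sigma=(f\gamma^i_u)Q_{u,r}$. Since $\pi^i_{u,T}(f)=0$,
\[
\frac{h_{r,T}\,\sigma}{z^i_T}=\iint f(x)\big(\delta_xK^T_{u,r}-\delta_yK^T_{u,r}\big)\,\pi^i_{u,T}(dx)\,\pi^{3-i}_{u,T}(dy).
\]
As $|f|\leq1$, we get $\sigma^+(h_{r,T})/z^i_T\leq\beta_u(r,T)$ and $\sigma^+\leq\gamma^i_r$. By~\eqref{eq:S},
\[
\pi^i_{u,s}(A)-\pi^i_{u,T}(A)=\sigma(h_{r,s})/z^i_s\leq\varepsilon+\beta_u(r,T)/c.
\]
This bound is uniform in $A$, so (a) and Cauchy's criterion give (c).

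\medskip\noindent\textit{Step 4: the converse.}\\
Assume (a), (b) and (c), and fix $r$. For $r\leq s\leq T$, the density of $\pi^i_{r,T}$ with respect to $\pi^i_{r,s}$ is $R_i=h_{r,T}z^i_s/(h_{r,s}z^i_T)$. For $i=1,2$,
\[
h_{s,T}\,\Phi_{r,s}(\delta_x)=R_i(x)\,\pi^i_s(h_{s,T})\,\delta_xK^T_{r,s}.
\]
Therefore
\[
d^T_{r,s}(x,y)\geq\min\big(R_1(x),R_2(y)\big)\,\min\Big(\frac{\ell_T}{\ell_s},\frac{\ell_s}{\ell_T}\Big)\Big(1-\tfrac12\|\delta_xK^T_{r,s}-\delta_yK^T_{r,s}\|_{TV}\Big).
\]
As $s\to\infty$, each factor tends to $1$ in $\pi^1_{r,s}\otimes\pi^2_{r,s}$-probability, uniformly in $T\geq s$. This follows from (c) for the first factor, from (b) for the second one, and from (a) and (c) for the third one. So, given $c<1$ and $\varepsilon>0$, inequality~\eqref{eq:T} holds for each fixed $r$ and all large $s$. Letting $r(s)$ increase slowly enough proves (T).\qed

\subsection{Proof of Corollary~\ref{cor:Q}}

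Property (c) says that $h_{t,T}/z^i_T$ converges in $L^1(\gamma^i_t)$. With (b), this gives the existence of $\eta_t$ and $\mu_i(\eta_0)=\lim_Tz^i_T/z^1_T>0$. The operator $Q_{s,t}$ is a contraction from $L^1(\gamma^i_t)$ to $L^1(\gamma^i_s)$, so the identity $Q_{s,t}h_{t,T}=h_{s,T}$ passes to the limit. On $\mathcal F_{0,t}$, the penalized measure has density $Z_{0,t}h_{t,T}(X_t)/z^i_T$, which converges in $L^1(\P_{0,\mu_i})$ to the stated limit. The last assertion follows from (a).\qed

\subsection{Proof of Proposition~\ref{prop:sum}}

Assume that the infimum is $p>0$. Since $c\nu_k\leq\pi_k$, we have $\Phi_{k,t}(\nu_k)\leq\pi_t/(cp)$. For the initial distributions $\nu_k$ and $\pi_k$ at time $k$, the coefficients $d^{(1)}_t$ are thus at least $(cp)^2$. By~\eqref{eq:sums}, $\sum_{t>k}\|\Phi_{k,t}(\nu_k)-\pi_t\|_{TV}\leq2(cp)^{-4}$.

The converse follows from the classical product formula for Feynman--Kac normalizing constants (see e.g.~\cite{DHJ}):
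\[
\frac{\pi_k(h_{k,T})}{\nu_k(h_{k,T})}=\prod_{t=k}^{T-1}\frac{\pi_t(h_{t,t+1})}{\Phi_{k,t}(\nu_k)(h_{t,t+1})}
\leq\exp\Big(L\sum_{t\geq k}\|\Phi_{k,t}(\nu_k)-\pi_t\|_{TV}\Big).
\]
This ends the proof.\qed

\section{Proof of Theorem~\ref{thm:opt}}
\label{sec:pf-opt}

The conditions in (i) are sufficient by Theorem~\ref{thm:main}. If $a,b\geq1$ and $a+b\geq3$, then $x^ay^b\leq x^2y+xy^2$ on $[0,1]^2$. The sum in (iv) is then at most $3$, by~\eqref{eq:sums}. It remains to construct examples.

\subsection{Three-state models}

Let $E=\{0,1,2\}$ and $\mu_i=\frac12(\delta_0+\delta_i)$. Given $u_0=1$ and positive sequences $(u_k)_{k\geq1}$, $(v_k)_{k\geq1}$, set
\[
Q_k(0,\cdot)=\delta_0,\qquad Q_k(i,\cdot)=\frac{u_k\delta_i+v_k\delta_0}{u_{k-1}}\quad(i=1,2).
\]
Then $2\gamma^i_k=(1+v_1+\dots+v_k)\delta_0+u_k\delta_i$. Moreover $h_{k,T}(0)=1$ and $h_{k,T}(i)=(v_{k+1}+\dots+v_T+u_T)/u_k$. Let $R_k$ be any upper bound of the last numerator over $T\geq k$. Since $\pi^i_k(\{i\})\leq u_k$, Minkowski's inequality gives, for $1\leq q\leq\infty$,
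\begin{equation}
\label{eq:three}
d^{(q)}_k\geq\frac{v_k}{u_k+v_k}\cdot\frac1{1+R_ku_k^{-1/q'}},\qquad
\Delta_k=\frac{u_k}{1+v_1+\dots+v_k+u_k}.
\end{equation}
In particular, for $1<q<\infty$,
\begin{equation}
\label{eq:suff}
u_k=v_k\geq(4\alpha_kR_k)^{q'}\quad\Longrightarrow\quad d^{(q)}_k\geq\frac{2\alpha_k}{1+4\alpha_k}\geq\alpha_k.
\end{equation}

\noindent\textit{Proof of \textup{(ii)}.}
Let $R_0=1$. Define $R_k>0$ by $R_k+(4\alpha_kR_k)^{q'}=R_{k-1}$ for $1\leq k<n$, and by $R_k=R_{k-1}/2$ for $k\geq n$. Take $u_k=v_k=R_{k-1}-R_k$. Then $(4\alpha_kR_k)^{q'}\leq u_k\leq R_k$. So $R_k$ is a valid upper bound, and the model is admissible by~\eqref{eq:suff}. We have $\Delta_n=R_{n-1}/4$. For $k<n$, the numbers $y_k=R_k^{-1/(q-1)}\geq y_{k-1}\geq1$ satisfy
\[
y_k=y_{k-1}\big(1+(4\alpha_k)^{q'}/y_k\big)^{1/(q-1)}\leq y_{k-1}+C_q\alpha_k^{q'},
\]
which proves (ii).

\medskip\noindent\textit{Proof of \textup{(iii)}.}
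Take $u_k=v_k=w_k/(2\sum_jw_j)$ and $R_k=1$ in~\eqref{eq:three}. This also shows that $b\geq1$ is necessary in (iv).

\medskip\noindent\textit{Proof of \textup{(i)} for $q=\infty$.}
Take $u_k=(1-\alpha_k)u_{k-1}$ and $v_k=\alpha_ku_{k-1}$. There is no penalization, $d^{(q)}_k=\alpha_k$ for all $q$, and $\Delta_n=\frac12\prod_{k\leq n}(1-\alpha_k)$. This settles the case $q=\infty$. For constant $\alpha_k=\alpha\to0$, the sum in (iv) is of order $\alpha^{a-1}$, so $a\geq1$ is necessary there.

\medskip\noindent\textit{Proof of \textup{(i)} for $1\leq q<\infty$.}
Assume that the stated condition fails. Then there is an infinite set $J$ with $\sum_{k\in J}\alpha_k\leq1/24$. Let $R\in(0,1]$. For $k\in J$, take $u_k=R/2$ and $v_k=6\alpha_kR$. For $k\notin J$, take $u_k=v_k=(4\alpha_kR)^{q'}$ if $q>1$, and $u_k=v_k=2^{-k-2}R$ if $q=1$.

Since $q'>1$, we can choose $R$ so small that $\sum_{k\notin J}v_k\leq R/4$. Then $\sum_kv_k\leq R/2$ and $u_k\leq R/2$ for $k\geq1$, so $R_k=R$ is a valid upper bound. By~\eqref{eq:three} and~\eqref{eq:suff}, $d^{(q)}_k\geq\alpha_k$ for $k\notin J$. For $k\in J$,
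\[
d^{(q)}_k\geq\frac{12\alpha_k}{1+12\alpha_k}\cdot\frac13\geq\alpha_k\qquad\text{and}\qquad\Delta_k\geq R/4.
\]

\subsection{The case $q<1$}

Let $E=\{0\}\cup(\{1,2\}\times\N)$, $L>2$ and $\theta=2/L$. We use the time-homogeneous kernel
\[
Q(0,\cdot)=Q((i,0),\cdot)=\delta_0,\qquad Q((i,n),\cdot)=L(\delta_{(i,n-1)}+\delta_0)\quad(n\geq1),
\]
and $\mu_i=\sum_{n\geq0}(1-\theta)\theta^n\delta_{(i,n)}$. By induction, $\gamma^i_k=2^k\mu_i+(3-\theta)(2^k-1)\delta_0$, so $\Delta_k\geq1/4$ for all $k$.

We have $h_{k,T}=1$ at $0$ and at $(i,0)$, and $h_{k,T}(i,n)\leq3L^n$. Thus $a_{k,T}\geq1/2$ and
\[
\pi^i_k(h_{k,T}^q)\leq1+3\sum_{n\geq1}(2L^{q-1})^n\leq2^q
\]
for $L$ large enough. Hence $d^{(q)}_k\geq1/4$ for all $k$, which completes the proof of (i).

\subsection{The case $a+b<3$}

The example is built from a bounded martingale which makes many small steps and which visits each of its possible states with a sizeable probability.

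Consider \emph{points} $1,\dots,N$ and two \emph{exits} $\ominus,\oplus$, regarded as smaller than all the points. A \emph{ladder} with parameters $(N,\varepsilon,\lambda,p)$, where $\varepsilon,\lambda,p\in(0,1]$, consists of:
\begin{itemize}
\item a function $\varphi$ with values in $[-1,1]$, such that $\varphi(\ominus)=-1$ and $\varphi(\oplus)=1$;
\item an entrance law $f_0$ on the points and exits, with $f_0(\varphi)=0$;
\item for each point $k$, two laws $f_k^\pm$ on $\{j<k\}$, with $f_k^\pm(\varphi)=\varphi(k)\pm\varepsilon$.
\end{itemize}
Its chain has transitions $f(k,\cdot)=\frac12(f_k^++f_k^-)$ and stops at the exits. We require that the chain visit each point $k$ with probability at least $\lambda$ when started from $f_0$, and at least $p$ when started from any $f_l^\pm$ with $l>k$.

\medskip\noindent\textit{Step 1: a basic ladder.}\\
Let $n\geq2$ be even. Start a simple random walk $S$ from the uniform law on $\{-2n,\dots,2n\}$. Stop it when it leaves this set or at time $n^2/2$, and then send it to a random exit whose $\varphi$-mean is $S/(4n)$. The points are the pairs $(t,x)$ with $0\leq t<n^2/2$ and $|x|\leq n$, numbered so that later times have smaller numbers. Their number is $N\geq n^3$.

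Let $\varphi(t,x)=x/(4n)$ and $\varepsilon=1/(4n)$. Let $f_0$ be the law of the first point or exit met by $(t,S_t)$. Define $f^\pm_{(t,x)}$ in the same way, starting from $(t+1,x\pm1)$. These laws have the required means, by optional stopping. By time reversal and Kolmogorov's inequality, the point $(t,x)$ is visited with probability
\[
\frac1{4n+1}\,\P_x\Big(\max_{j\leq t}|S_j|\leq2n\Big)\geq\frac{1-t/n^2}{4n+1}\geq\frac1{9n}.
\]
Since $|\varphi(k)\pm\varepsilon|<1$, there is a law which charges every $j<k$ and has the same mean as $f_k^\pm$. We mix $f^\pm_k$ with this law, giving it a small enough weight. The result is a ladder with $\lambda=1/(10n)$ and some $p>0$.

\medskip\noindent\textit{Step 2: composition of ladders.}\\
Take an outer ladder with parameters $(N,\varepsilon,\lambda,p)$ and an inner one with parameters $(N',\varepsilon',\lambda',p')$. Whenever the outer chain arrives at a point $k$, run a fresh copy of the inner chain from its entrance law, on points labelled $(k,k')$. Its exit decides whether the outer chain moves according to $f^+_k$ or to $f^-_k$. This exit is a fair sign, so the outer chain keeps its law.

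Order the points $(k,k')$ lexicographically and give them the values $\varphi(k)+\varepsilon\varphi'(k')\in[-1,1]$. Define the new entrance law as the law of the first point or outer exit met. Define $f^\pm_{(k,k')}$ likewise, after a draw from the inner law $f'^{\,\pm}_{k'}$. Entering or leaving an inner copy preserves the mean value. So these laws have means $0$ and $\varphi(k)+\varepsilon\varphi'(k')\pm\varepsilon\varepsilon'$.

Starting from $f^\pm_{(k,k')}$, a smaller point is visited with probability at least $p'$ if it lies in the same copy, and at least $p\lambda'$ otherwise. We have thus obtained a ladder with parameters
\[
\big(NN',\ \varepsilon\varepsilon',\ \lambda\lambda',\ \min(p',p\lambda')\big).
\]
By induction, the basic ladder yields ladders with parameters $(N^m,\varepsilon^m,\lambda^m,p\lambda^{m-1})$ for all $m\geq1$. The small number $p$ appears only once.

\medskip\noindent\textit{Step 3: from a ladder to a model.}\\
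Take any ladder with parameters $(N,\varepsilon,\lambda,p)$. Perturb $f$ so that $f(k,j)>0$ for all $j<k$, and recompute $\varphi$ on the points from $\varphi(k)=\sum_{j<k}f(k,j)\varphi(j)$. Let $G(l,k)$ be the probability of visiting $k$ from $l$. If the perturbation is small enough,
\[
G(l,k)\geq p/2\quad(l>k),\qquad\sum_{j<k}f(k,j)|\varphi(j)-\varphi(k)|\geq\varepsilon/2.
\]
Let $E$ be the set of points and exits. With the conventions $f(k,k)=f(0,\ominus)=f(0,\oplus)=1$, define for $1\leq k\leq N$
\[
Q_k(j,\cdot)=\frac{f(k,j)}{f(k-1,j)}(\delta_j+\delta_k)\quad\text{if }j<k,\qquad Q_k(j,\cdot)=\delta_k\quad\text{if }j\geq k.
\]
For $k>N$, let $Q_k(j,\cdot)=\delta_N$. Then $d^{(1)}_k=1$ for $k>N$, and $h_{k,T}=h_{k,N}$ for $k\leq N\leq T$.

Let $\psi_1=2+\varphi$ and $\psi_2=1$, and let $\mu_i$ be proportional to $\psi_i(\ominus)\delta_\ominus+\psi_i(\oplus)\delta_\oplus$. By induction on $k\leq N$, up to a factor which does not depend on $k$,
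\[
\gamma^i_k=\sum_{j<k}f(k,j)\psi_i(j)\delta_j+\psi_i(k)\delta_k,\qquad z^i_k=2\psi_i(k).
\]
The same induction, started from $\delta_k$ at time $k$ and with $G(\cdot,k)$ in place of $\psi_i$, gives $h_{k,T}(k)=2G(T,k)$ for $k<T\leq N$. Since $\Phi_{k-1,k}(\delta_j)\geq\frac12\delta_k$ for all $j$, we have $a_{k,T}\geq p/2$. Also $z^i_T/z^i_k\leq3$. Hence, for $1\leq k\leq N$,
\[
d^{(1)}_k\geq\frac p6,\qquad\Delta_k=\frac1{4\psi_1(k)}\sum_{j<k}f(k,j)|\varphi(j)-\varphi(k)|\geq\frac\varepsilon{24}.
\]

\noindent\textit{Step 4: conclusion.}\\
Apply Step 3 to the $m$-th ladder of Step 2. For some $c>0$ independent of $m$,
\[
\Big(\inf_kd^{(1)}_k\Big)^a\sum_{k\geq1}\Delta_k^b\geq c\,(N\lambda^a\varepsilon^b)^m\geq c\,\big(10^{-a}4^{-b}n^{3-a-b}\big)^m.
\]
If $a+b<3$, we fix $n$ large enough, and the right-hand side tends to infinity with $m$. So $a+b\geq3$ is necessary in (iv). The case $b=1$, $a<2$ gives the last assertion of (iv).\qed

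\end{document}
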